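\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\calclayout

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hol}{\mathcal{O}}
\DeclareMathOperator{\CV}{CV}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Exact Realization of Postsingular Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every self-map of a discrete planar set $S$ with at least three points is the restriction of a transcendental meromorphic function to its postsingular set. No perturbation of $S$ is needed, which answers a question of Bishop and Lazebnik \cite{BL}. The same holds for entire functions as soon as $|S|\geq2$, and the local degrees on $S$ may be prescribed. When $S$ is finite, the functions can be given the slowest rate of growth that a finite singular set allows. The realization follows from an interpolation theorem, with prescribed singular values, on an arbitrary non-compact Riemann surface.
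\end{abstract}

\maketitle

\section{Introduction}

Let $f:X\to Y$ be a non-constant holomorphic map, where $X$ is a Riemann surface and $Y$ is $\Chat$ or $\C$. We write $\CV(f)$ for its set of critical values and $\deg_a f$ for its local degree at $a$. A point $y\in Y$ is an \emph{asymptotic value} if $f$ tends to $y$ along a curve that eventually leaves each compact subset of $X$. Critical and asymptotic values together make up the \emph{singular set} $S(f)$. Entire functions are regarded as maps to $Y=\C$, so $\infty$ is not counted among their singular values.

When $X\subset Y$, the \emph{postsingular set} $P(f)$ is the union of the forward orbits of the points of $S(f)$, these points included. We call a set \emph{discrete} in $X$ if it has no accumulation point in $X$. (One often takes closures in defining $S(f)$ and $P(f)$. For a discrete set this adds only points of $\partial X$.) Our main result says that a discrete postsingular set, and the dynamics on it, can be prescribed exactly:

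\begin{thm}\label{main}
Let $S\subset\C$ be a finite or infinite discrete set, and let $h:S\to S$ and $m:S\to\N=\{1,2,\dots\}$ be any maps.
\begin{enumerate}[{\rm(a)}]
\item If $|S|\geq3$, there is a transcendental meromorphic $f:\C\to\Chat$ with
\[ P(f)=S,\qquad f|_S=h,\qquad \deg_sf=m(s)\ \text{ for all } s\in S. \]
\item If $|S|\geq2$, there is a transcendental entire $f$ with the same properties.
\item If $S$ is finite, we can arrange in addition that $T(r,f)=O(\log^2r)$ in {\rm(a)}, and that $\log M(r,f)=O(r^{1/2})$ in {\rm(b)}.
\end{enumerate}
\end{thm}

\noindent Here $T(r,f)$ is the Nevanlinna characteristic and $M(r,f)$ is the maximum modulus. Theorem \ref{main} strengthens the main result of Bishop and Lazebnik \cite{BL}:

\begin{thm}\label{BLthm}
If $S\subset\C$ is discrete, $|S|\geq4$, $h:S\to S$ and $\varepsilon>0$, then $h$ is conjugate to $f|_{P(f)}$ for some transcendental meromorphic $f$, by a bijection $\psi:S\to P(f)$ whose displacement $|\psi(s)-s|$ is at most $\varepsilon$ and tends to $0$ as $s\to\infty$.
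\end{thm}

They asked whether $\psi$ can be taken to be the identity, and Theorem \ref{main}(a) shows that it can. Theorem \ref{BLthm} was proved by quasiconformal folding \cite{Bis}, and was modelled on a perturbative theorem of DeMarco, Koch and McMullen \cite{DKM} for finite sets and rational maps. Bishop, Lazebnik and Urba\'nski \cite{BLU} later treated sets with $|S|\geq3$ that are discrete in an arbitrary domain $D\subset\Chat$. They perturb both $S$ and $D$, and point out that their method leaves the exact problem open.

Theorem \ref{main} is sharp in three respects. First, if $S$ accumulates in $\C$, then some maps $h$ have no continuous extension. Second, a transcendental meromorphic function with at most two singular values in $\Chat$ is a M\"obius transformation of some $e^{az}$. It omits both singular values, so the bounds on $|S|$ cannot be lowered. Third, neither $O$ in (c) can be replaced by $o$. For meromorphic functions this is a theorem of Langley (see the introduction of \cite{Ere}). For entire functions it follows from the Phragm\'en--Lindel\"of principle, since a transcendental entire function with finite singular set is bounded on some curve tending to $\infty$.

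Parts (a) and (b) are the case $X=\C$, $A=V=S$ of the following theorem.

\begin{thm}\label{interp}
Let $X$ be a connected non-compact Riemann surface, and let $V\subset Y$ be finite or countable, where either $Y=\Chat$ and $|V|\geq3$, or $Y=\C$ and $|V|\geq2$. Let $A\subset X$ be discrete, and let $h:A\to Y$ and $m:A\to\N$ satisfy $h(a)\in V$ whenever $m(a)\geq2$. Then there is a holomorphic $f:X\to Y$, with infinitely many critical points and no asymptotic values, such that
\[ \CV(f)=V,\qquad f|_A=h,\qquad \deg_af=m(a)\ \text{ for all }a\in A. \]
\end{thm}

\noindent In the same way, part (c) is a special case of:

\begin{thm}\label{growth}
Suppose in Theorem \ref{interp} that $X=\C$ and that $A$ and $V$ are finite. Then $f$ can be chosen with $T(r,f)=O(\log^2r)$ if $Y=\Chat$, and with $\log M(r,f)=O(r^{1/2})$ if $Y=\C$.
\end{thm}

Taking $X=D$ in Theorem \ref{interp} removes both perturbations from the theorem of \cite{BLU}, for every domain $D\neq\Chat$. The singular set may also be much smaller than the postsingular set. For instance, some entire function has singular set $\{2,3\}$ and sends each prime to the next one. For $A=\emptyset$, $Y=\Chat$ and $|V|=3$ we recover the theorem of Bishop and Rempe \cite{BR} that every non-compact Riemann surface carries a Belyi function, though not their uniform bound on local degrees. The case $A=\emptyset$, $Y=\C$, $|V|=2$ was announced in \cite{BR}.

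Here is an outline of the proof of Theorem \ref{interp}, which uses no quasiconformal maps. We take
\[ f=W\circ B\circ G, \]
where $W$ is an explicit periodic function, $B$ is entire with integer critical values, and $G:X\to\C$ is holomorphic. The critical values of $G$, and its values on $A$, must lie in prescribed fibres of $W\circ B$. We construct $G$ along an exhaustion of $X$. At each stage finitely many new values appear, and each can be moved freely in some small disc. We have no estimate for the radii of these discs, and the discs depend on the moves made earlier. However, compactness reduces each stage to finitely many cases, and we arrange that the discs tend to $\infty$. Thus all the discs that could ever be needed form a locally finite family, which is known before any move is made (Sections \ref{sec:lemniscates} and \ref{sec:tree}). Only then do we choose $B$, so that each disc meets the required fibre (Sections \ref{sec:B} and \ref{sec:compose}).

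This gives no control on growth, and Theorem \ref{growth} needs a different argument (Sections \ref{sec:model} and \ref{sec:rounding}). We start from a slowly growing function and push its critical values, one critical point at a time, into a finite fibre of a polynomial. The effect of each push on $A$ is cancelled exactly by moving the values at the next $|A|$ critical points.

Several ideas come from earlier work. Factoring through a map with very dense fibres is used in \cite{DKM}. Correcting errors at later stages of an exhaustion is the strategy of \cite{BR}. Individual critical values are moved quasiconformally in \cite{BL} and \cite{BLU}. The function $B$ plays the role of the fine triangulations of \cite[Theorem B]{BLU}, and resembles the functions of Burkart and Lazebnik \cite{BuL}.

Both of our arguments need infinitely many critical points. They therefore leave open the rational counterpart of Theorem \ref{main}, posed in \cite[Question 1.2]{DKM}:

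\begin{question}
If $S\subset\Chat$ is a finite set of at least three algebraic points and $h:S\to S$, is there a rigid rational map $f$ with $P(f)=S$ and $f|_S=h$?
\end{question}

\section{Lemniscates and admissible functions}\label{sec:lemniscates}

In this and the following section we fix $X$, $A$ and $m$ as in Theorem \ref{interp}. We write $\Hol(X)$ for the holomorphic functions $X\to\C$. A compact set $K\subset X$ is \emph{full} if no component of $X\setminus K$ is relatively compact. Such a set has arbitrarily small full, smoothly bounded compact neighborhoods. We use three classical facts about non-compact Riemann surfaces (see \cite[Chapter 3]{For}).
\begin{enumerate}
\item A function holomorphic near a full compact set $K$ is a uniform limit on $K$ of elements of $\Hol(X)$. These can be made to agree with it to any given order at finitely many points of $K$.
\item Every finite non-negative divisor is the divisor of an element of $\Hol(X)$.
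\item There are holomorphic $1$-forms with arbitrarily prescribed periods.
\end{enumerate}

We first need a version of Hilbert's lemniscate theorem.

\begin{lem}\label{lemniscate}
Let $\emptyset\neq K\subset U\subset L$, where $K$ and $L$ are full compact sets and $U$ is open, and let $Z\subset K$ be finite. There is $u\in\Hol(X)$ vanishing on $Z$ such that $|u|<1$ on $K$, $|u|>1$ on $L\setminus U$, and $du\neq0$ on $L\cap\{|u|=1\}$.
\end{lem}

\begin{proof}
Let $K'\subset U$ be a full, smoothly bounded compact neighborhood of $K$. Let $\Omega\supset L$ be a smoothly bounded, relatively compact domain, with Green function $g$. Let $s$ be the continuous function on $\overline\Omega$ that equals $1$ on $K'$, equals $0$ on $\partial\Omega$, and is harmonic elsewhere. Since $K'$ is full, $s<1$ off $K'$. The function $s$ is superharmonic, and is the Green potential of a positive measure on $\partial K'$. The compact sets $K$ and $L\setminus U$ miss $\partial K'$, so on them $s$ is uniformly approximated by Riemann sums with positive rational weights. Clearing denominators gives points $p_1,\dots,p_N\in\partial K'$, possibly repeated, such that $\sigma=\sum_j g(\cdot,p_j)$ satisfies
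\begin{equation}\label{gap}
\min_K\sigma>\max_{L\setminus U}\sigma .
\end{equation}

Take $v\in\Hol(X)$ with divisor $\sum p_j$. Then $\chi=\sigma+\log|v|$ is harmonic in $\Omega$, so the holomorphic form $2\partial\chi$ has imaginary periods. Choose holomorphic forms $\omega_1,\dots,\omega_r$ on $\Omega$ with periods $2\pi i\delta_{jk}$ on a basis of $H_1(\Omega,\Z)$. For each $l\in\N$ there are $t_j\in[0,1)$ such that $2l\,\partial\chi-\sum t_j\omega_j$ has periods in $2\pi i\Z$. Exponentiating its integral from a fixed base point gives a zero-free $e_l\in\Hol(\Omega)$ with $\log|e_l|=l\chi+O(1)$ on $L$, uniformly in $l$.

Let $\psi\in\Hol(X)$ have zero set $Z$. On $L$ we have
\[ \log|\psi v^l/e_l|=-l\sigma+\log|\psi|+O(1). \]
By \eqref{gap}, for large $l$ the function $u=\psi v^l/e_l$ satisfies $\max_K|u|<\min_{L\setminus U}|u|$. This persists if we replace $v^l/e_l$ by an element of $\Hol(X)$ close to it on $L$. Finally, divide $u$ by a number strictly between this maximum and this minimum, avoiding the values of $|u|$ at the finitely many critical points in $L$.
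\end{proof}

Fix an exhaustion of $X$ by full compact sets $K_n\subset\operatorname{int}K_{n+1}$, $n\geq0$, such that $K_0$ is a closed disc disjoint from $A$ and each $\partial K_n$ misses $A$. A non-constant $G\in\Hol(X)$ is \emph{$n$-admissible} if
\[ |G|>j\ \text{ on }\partial K_j\quad(0\leq j\leq n),\qquad \deg_aG=m(a)\quad(a\in A\cap K_n). \]
Its set of \emph{marked points} is the finite set
\[ Z_n(G)=\{p\in K_n:\ p\in A\ \text{ or }\ dG(p)=0\}. \]
We write $G\sim_n G^*$ if $dG$ and $dG^*$ have the same zeros in $K_n$, with the same multiplicities.

We will use the following observation. Suppose $\varphi$ is holomorphic on a fixed neighborhood of $K_n$, and $d\varphi/dG$ has no pole in $K_n$. If $\varphi$ is small enough on that neighborhood, then $G+\varphi\sim_nG$. Indeed, the Cauchy estimates and the maximum principle give $|d\varphi/dG|<1$ on $K_n$.

The essential point of the next lemma is (3): all the new marked values are large.

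\begin{lem}\label{extension}
If $G$ is $n$-admissible, there is an $(n+1)$-admissible $G^*$ such that
\begin{enumerate}[{\rm(1)}]
\item $|G^*-G|<2^{-n}$ on $K_n$,
\item $G^*\sim_nG$, and $G^*=G$ on $Z_n(G)$,
\item $|G^*|>n$ on $Z_{n+1}(G^*)\setminus K_n$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $A'=A\cap(K_{n+1}\setminus K_n)$, $K=K_n\cup A'$ and $Z=Z_n(G)\cup A'$. Choose a full compact set $N\subset\operatorname{int}K_{n+1}$ which is the disjoint union of a neighborhood $N_0$ of $K_n$ and of coordinate discs $\{|\zeta_a|\leq1\}$ centered at the points $a\in A'$. Take $N_0$ so small that $|G|>n$ on $N_0\setminus\operatorname{int}K_n$.

Define $H_0=G$ near $N_0$, and $H_0=n+2+\zeta_a^{m(a)}$ near the disc at $a$. Approximate $H_0$ on $N$ by $H\in\Hol(X)$, with $H-H_0$ vanishing to order greater than $\deg_pH_0$ at each $p\in Z$. If the approximation is good enough, then $H$ is $n$-admissible, satisfies (1) and (2), and
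\begin{equation}\label{Hlarge}
|H|>n\quad\text{on }N\setminus\operatorname{int}K_n .
\end{equation}

Let $u$ be given by Lemma \ref{lemniscate} for $K$, $Z$, $U=\operatorname{int}N$ and $L=K_{n+1}$. We claim that $G^*=H+u^k$ works for all large $k$. The functions $u^k$ tend to $0$ uniformly near $K$, vanish to order at least $k$ on $Z$, and tend to $\infty$ uniformly on $\partial K_{n+1}$. So for large $k$, the function $G^*$ is $(n+1)$-admissible, satisfies (1) and (2), and equals $n+2$ on $A'$.

Suppose (3) fails for infinitely many $k$. Along a subsequence, there are then critical points $z_k\in K_{n+1}\setminus K_n$ of $H+u^k$ with
\begin{equation}\label{smallvalue}
|H(z_k)+u(z_k)^k|\leq n,\qquad z_k\to z\in K_{n+1}\setminus\operatorname{int}K_n .
\end{equation}
The numbers $u(z_k)^k$ are bounded, so $|u(z)|\leq1$. Hence $z\in U$, and $|H(z)|>n$ by \eqref{Hlarge}. If $|u(z)|<1$, then $u(z_k)^k\to0$. If $|u(z)|=1$, then $du(z)\neq0$, and the equation for a critical point gives
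\[ u(z_k)^k=-\frac{u(z_k)}{k}\,\frac{dH}{du}(z_k)\longrightarrow0 . \]
In either case \eqref{smallvalue} yields $|H(z)|\leq n$, a contradiction.
\end{proof}

\section{Constructing the discs}\label{sec:tree}

We say that a holomorphic function has \emph{property} (U) if it is unbounded on every connected subset of its domain that is not relatively compact. If $G\in\Hol(X)$ and $B\in\Hol(\C)$ have property (U), then so does $B\circ G$. A family $(\Delta_i)_{i\in I}$ of open discs in $\C$ is \emph{locally finite} if each bounded set meets $\Delta_i$ for only finitely many $i$.

\begin{prop}\label{discs}
There are a locally finite family of discs $(\Delta_i)_{i\in I}$ and a partition $I=I_*\sqcup\bigsqcup_{a\in A}I_a$ such that, for every choice of points $w_i\in\Delta_i$, some $G\in\Hol(X)$ with property {\rm(U)} satisfies:
\begin{enumerate}[{\rm(1)}]
\item $\deg_aG=m(a)$ and $G(a)\in\{w_i:i\in I_a\}$ for each $a\in A$,
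\item $G(c)\in\{w_i:i\in I_*\}$ for each critical point $c\notin A$.
\end{enumerate}
\end{prop}

\begin{proof}
We first show that marked values can be moved independently. Let $G$ be $n$-admissible and let $Z=Z_n(G)$. For $p\in Z$ choose $\varphi_p\in\Hol(X)$ such that, for each $q\in Z$, the function $\varphi_p-\delta_{pq}$ vanishes at $q$ to order greater than $\deg_qG$. For $t\in\C^Z$ put
\[ G^t=G+\sum_{p\in Z}\bigl(t_p-G(p)\bigr)\varphi_p, \]
so that $G^t(p)=t_p$. By the observation before Lemma \ref{extension}, we can fix $\varepsilon_n(G)\in(0,2^{-n})$ such that for every $t$ in the compact polydisc
\[ Q_n(G)=\{t\in\C^Z:|t_p-G(p)|\leq\varepsilon_n(G)\text{ for all }p\in Z\}, \]
the function $G^t$ is $n$-admissible, $G^t\sim_nG$, and $|G^t-G|<2^{-n}$ on $K_n$. We make these choices once for every pair $(n,G)$.

For $t\in Q_n(G)$, let $G^{t*}$ be the result of applying Lemma \ref{extension} to $G^t$. The open polydiscs with center $t$ and radius $\varepsilon_{n+1}(G^{t*})$ cover $Q_n(G)$. Choose a finite subcover, and call the corresponding functions $G^{t*}$ the \emph{children} of $G$. Every child $H$ is $(n+1)$-admissible and satisfies
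\begin{equation}\label{child}
H\sim_nG,\qquad |H-G|<2^{1-n}\text{ on }K_n,\qquad |H|>n\text{ on }Z_{n+1}(H)\setminus K_n .
\end{equation}
In particular $Z_{n+1}(H)\cap K_n=Z_n(G)$. Moreover, for each $s\in Q_n(G)$ there is a child $H$ with
\begin{equation}\label{cover}
|s_p-H(p)|<\varepsilon_{n+1}(H)\qquad\text{for all }p\in Z_n(G).
\end{equation}

Starting from any $0$-admissible function $G_0$ and taking children repeatedly, we obtain a rooted tree with finitely many vertices on each level. Let $I$ be the set of pairs $(H,p)$, where $H$ is a vertex of some level $n$ and $p\in Z_n(H)\setminus K_{n-1}$, with $K_{-1}=\emptyset$. Put
\[ \Delta_{(H,p)}=D\bigl(H(p),\varepsilon_n(H)\bigr). \]
We place $(H,p)$ in $I_p$ if $p\in A$, and in $I_*$ otherwise. Level $n$ contributes finitely many discs. They have radii less than $1$ and, by \eqref{child}, centers of modulus greater than $n-1$. So the family is locally finite.

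Now let points $w_i\in\Delta_i$ be given. We choose a branch $G_0,G_1,\dots$ of the tree, and a target $s_p$ for each marked point, such that
\begin{equation}\label{targets}
(s_p)_{p\in Z_n(G_n)}\in Q_n(G_n)\qquad\text{for all }n .
\end{equation}
Once $G_n$ is chosen, we set $s_p=w_{(G_n,p)}$ for $p\in Z_n(G_n)\setminus K_{n-1}$, and leave the earlier targets unchanged. Then \eqref{targets} holds for $n=0$. If it holds for $n$, we let $G_{n+1}$ be a child of $G_n$ satisfying \eqref{cover}, and it holds for $n+1$.

By \eqref{child}, $G_n$ converges locally uniformly to some $G\in\Hol(X)$. We have $|G|\geq j$ on $\partial K_j$ for every $j$, so $G$ is non-constant and has property (U). Since $G_k\sim_nG_n$ for $k\geq n$, Hurwitz's theorem shows that $dG$ and $dG_n$ have the same zeros in $\operatorname{int}K_n$, with the same multiplicities. Thus $\deg_aG=m(a)$ for $a\in A$, and every critical point of $G$ is marked at some stage. Finally, \eqref{targets} gives $|G_n(p)-s_p|<2^{-n}$ for each marked point $p$ and all large $n$, so $G(p)=s_p$.
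\end{proof}

\section{Entire functions with integer critical values}\label{sec:B}

In this section we build the function $B$ as an infinite composition of quadratic polynomials.

\begin{prop}\label{Bprop}
Let $(\Delta_i)_{i\in I}$ be a locally finite family of discs, and let $\omega_i\in\C$ for $i\in I$. There is an entire function $B$ with property {\rm(U)} such that $\CV(B)\subset\Z$ and $B(\Delta_i)$ meets $\omega_i+2\Z$ for every $i$.
\end{prop}

Suppose we are given radii $r_n$ with
\begin{equation}\label{radii}
r_1=1,\qquad (r_{n+1}/r_n)^{2^n}\geq100,\qquad r_n\to\infty .
\end{equation}
These conditions allow $r_n$ to grow arbitrarily slowly. Put $b_1=2$ and $b_{n+1}=(r_{n+1}/r_n)^{2^n}b_n\geq100b_n$. For a sequence $u=(u_n)$ in the compact space $\prod_n[b_n,2b_n]$, define
\[ q_n(w)=w\Bigl(1-\frac{w}{4u_n}\Bigr),\qquad \tau_{n,N}=q_N\circ\dots\circ q_{n+1},\qquad P_n=\tau_{0,n}, \]
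where $\tau_{n,n}$ is the identity. The only critical value of $q_n$ is $u_n$. The rescaled polynomials $y_n=P_n/b_{n+1}$ satisfy $y_0(z)=z/2$ and
\begin{equation}\label{recursion}
y_n=(r_n/r_{n+1})^{2^n}\,y_{n-1}(1-\theta_ny_{n-1}),\qquad \theta_n=\frac{b_n}{4u_n}\in\Bigl[\frac18,\frac14\Bigr].
\end{equation}
We set $\kappa=24e^{30}$.

\begin{lem}\label{estimates}
For every $u$ and all $N\geq n\geq0$:
\begin{enumerate}[{\rm(1)}]
\item If $|w|\leq b_{n+1}$, then $|\tau_{n,N}(w)-w|\leq|w|^2/(3b_{n+1})$.
\item If $|z|\leq2r_{n+1}$, then $|y_n(z)|\leq1$.
\item If $|z|\geq2\kappa r_{n+1}$, then $|y_k(z)|\geq\kappa$ for $0\leq k\leq n$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1) we use induction on $N$. Put $x=|w|/b_{n+1}\leq1$. We have
\[ \tau_{n,N}(w)=w\prod_{j=n}^{N-1}\Bigl(1-\frac{\tau_{n,j}(w)}{4u_{j+1}}\Bigr), \]
and $|\tau_{n,j}(w)|\leq\frac43|w|$ for $j<N$. The moduli of the fractions therefore sum to at most $\frac x4+\frac x3\sum_{l\geq1}100^{-l}\leq0.26x$. Since $e^{0.26x}-1\leq x/3$, (1) follows.

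For (2) and (3), put $\lambda_k=(r_{n+1}/r_{k+1})^{2^k}$ for $0\leq k\leq n$. Then $\lambda_0=r_{n+1}$, $\lambda_n=1$, $\lambda_k\geq10$ for $k<n$, and $\lambda_k=(r_k/r_{k+1})^{2^k}\lambda_{k-1}^2$. If $|y|\leq\lambda$ and $\lambda\geq10$, then $|y(1-\theta_ky)|\leq\lambda^2$. So in case (2), \eqref{recursion} gives $|y_k|\leq\lambda_k$ by induction. If $|y|\geq16$, then $|y(1-\theta_ky)|\geq|y|^2/16$. So in case (3) it gives $|y_k|\geq\kappa\lambda_k$.
\end{proof}

On $\{|z|\leq2r_{n+1}\}$, parts (1) and (2) give $|P_k|\leq2b_{n+1}$ for $k\geq n$, and then $|P_N-P_k|\leq2b_{n+1}^2/b_{k+1}$ for $N\geq k>n$. Hence $P_N$ converges to an entire function $B_u$, locally uniformly in $z$ and uniformly in $u$. In particular $B_u$ depends continuously on $u$, and $B_u'(0)=1$. In the same way $\tau_n=\lim_N\tau_{n,N}$ exists on $\{|w|\leq b_{n+1}\}$, and
\begin{equation}\label{tail}
|\tau_n(w)-w|\leq|w|/3,\qquad B_u=\tau_n\circ P_n\ \text{ on }\{|P_n|\leq b_{n+1}\}.
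\end{equation}
The compact set $\{|P_n|\leq b_{n+1}\}$ contains $D(0,2r_{n+1})$, and $|B_u|\geq\frac23b_{n+1}$ on its boundary. So $B_u$ has property (U).

\begin{lem}\label{integer}
There is a sequence $u$ with $\CV(B_u)\subset\Z$.
\end{lem}

\begin{proof}
The critical values of $P_N$ are the numbers $\tau_{n,N}(u_n)$, $1\leq n\leq N$, and $\tau_{n,N}$ is a real polynomial depending only on $u_{n+1},\dots,u_N$. By Lemma \ref{estimates}(1), it moves points of $[b_n,2b_n]$ by at most $b_n/75$. As $b_n\geq2$, the image of this interval contains an integer. Choosing $u_N,u_{N-1},\dots,u_1$ in this order, we obtain a sequence $u^N$ for which $P_N$ has integer critical values. Along a subsequence $u^N$ converges to some $u$, and the corresponding polynomials converge locally uniformly to $B_u$. By Hurwitz's theorem, each critical value of $B_u$ is a limit of integers.
\end{proof}

It remains to choose the radii. Write $\mathcal L(y,\rho)=\{ye^s:|s|\leq\rho\}$.

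\begin{lem}\label{expansion}
Let $q(y)=\mu y(1-\theta y)$ with $\mu>0$ and $\theta\geq1/8$. If $|y|\geq\kappa$ and $0<\rho\leq30$, then $q(\mathcal L(y,\rho))\supset\mathcal L(q(y),3\rho/2)$.
\end{lem}

\begin{proof}
For $|s|\leq\rho$ we have $|\theta ye^s|\geq3$. We can write $q(ye^s)=q(y)e^{2s+\chi(s)}$, where $\chi(0)=0$ and $|\chi'(s)|=|\theta ye^s-1|^{-1}\leq1/2$. If $|s'|\leq3\rho/2$, then $s\mapsto(s'-\chi(s))/2$ is a contraction of $\{|s|\leq\rho\}$ into itself. Its fixed point solves $2s+\chi(s)=s'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Bprop}]
Choose $z_i\neq0$ and $\rho_i\in(0,1)$ with $\mathcal L(z_i,\rho_i)\subset\Delta_i$. A bounded set contains $z_i$ for only finitely many $i$. After a dilation of the variable $z$, we may thus assume $|z_i|\geq200\kappa$ for all $i$. Choose $n_i\in\N$ with
\[ (3/2)^{n_i}\rho_i\geq30,\qquad 100^{n_i}\geq1000(|\omega_i|+1). \]
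For $n\geq0$, let $s_n$ be the least of $n+1$ and the numbers $|z_i|/(200\kappa)$ with $n_i\geq n$. Then $s_0=1$, and $s_n$ is non-decreasing and unbounded. The radii $r_{n+1}=100^{1-2^{-n}}s_n$ satisfy \eqref{radii}, and $|z_i|\geq2\kappa r_{n_i+1}$. Let $B=B_u$ be given by Lemma \ref{integer} for these radii.

Fix $i$, and let $k$ be the first index with $|y_k(z_i)|<\kappa$. By Lemma \ref{estimates}, $k$ exists and $k>n_i$. Applying Lemma \ref{expansion} repeatedly to \eqref{recursion}, we find that $y_{k-1}(\Delta_i)\supset\mathcal L(y_{k-1}(z_i),30)$. One more application gives
\begin{equation}\label{annulus}
P_k(\Delta_i)\supset\mathcal L(P_k(z_i),45)\supset\{t\leq|w|\leq9t\},\qquad t=e^{-40}|P_k(z_i)| .
\end{equation}
Since $\kappa b_k\leq|P_{k-1}(z_i)|\leq|P_k(z_i)|<\kappa b_{k+1}$, we have
\[ t\geq24e^{-10}b_k\geq b_k/1000\geq|\omega_i|+1,\qquad 9t\leq216e^{-10}b_{k+1}<b_{k+1}. \]
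By the first inequality, there is $w^*\in\omega_i+2\Z$ with $2t\leq|w^*|\leq4t$. By the second and \eqref{tail}, we have $|\tau_k(w)-w|\leq3t<|w-w^*|$ on $|w|=9t$. Rouch\'e's theorem gives a solution of $\tau_k(w)=w^*$ with $|w|<9t$, and $|w|>t$ by \eqref{tail}. By \eqref{annulus}, $w=P_k(z)$ for some $z\in\Delta_i$, and then $B(z)=w^*$.
\end{proof}

\section{Composing the three maps}\label{sec:compose}

Let $V_0=\{-1,1\}$ if $Y=\C$, and $V_0=\{0,1,\infty\}$ if $Y=\Chat$.

\begin{lem}\label{outer}
There is a holomorphic $W:\C\to Y$ of period $2$ such that
\begin{enumerate}[{\rm(1)}]
\item $\CV(W)\cup W(\Z)\subset V_0$,
\item each $y\in Y$ has a preimage $\omega\notin\Z$ with $\deg_\omega W=1$,
\item each $y\in Y$ has a neighborhood whose preimage has only bounded components.
\end{enumerate}
\end{lem}

\begin{proof}
We take $W=R\circ E$, where
\begin{align*}
E(w)&=\cos\pi w, & R(x)&=\tfrac12(3x-x^3) &&\text{if }Y=\C,\\
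E(w)&=\wp(w)^2/\wp(\tfrac12)^2, & R(x)&=\frac{x^3(2-x)}{2x-1} &&\text{if }Y=\Chat,
\end{align*}
and $\wp$ is the Weierstrass function of the lattice $\Z+i\Z$. In both cases $\CV(E)\cup E(\Z)\subset V_0$. The critical points of $R$ in $Y$ are the points of $V_0$, and $R$ fixes them. This gives (1).

Every $y\in Y$ has an $R$-preimage $x\notin V_0$. For $y\notin V_0$ this is clear. For $y\in V_0$, use $R(\mp2)=\pm1$ in the first case, and $R(2)=0$, $R(-1)=1$, $R(1/2)=\infty$ in the second. Any $\omega\in E^{-1}(x)$ then satisfies (2).

Finally, $W$ is the universal covering of a cylinder or a torus, followed by a proper holomorphic map to $Y$. This gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{interp}]
After applying an automorphism of $Y$ we may assume $V_0\subset V$. Since $X$ is not compact, it contains an infinite discrete set disjoint from $A$. Add this set to $A$, put $m=2$ on it, and let $h$ map it onto $V$. Any $f$ with the prescribed values and local degrees now has infinitely many critical points and satisfies $\CV(f)\supset V$.

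Let $(\Delta_i)_{i\in I}$ be the discs of Proposition \ref{discs}. For $i\in I_*$ put $\omega_i=0$. For $i\in I_a$ choose $\omega_i\notin\Z$ with $W(\omega_i)=h(a)$ and $\deg_{\omega_i}W=1$. Proposition \ref{Bprop} gives a function $B$ and points $w_i\in\Delta_i$ with $B(w_i)\in\omega_i+2\Z$. Let $G$ be the function that Proposition \ref{discs} provides for these points, and put $f=W\circ B\circ G$.

If $a\in A$, then $G(a)=w_i$ for some $i\in I_a$, so $f(a)=W(\omega_i)=h(a)$. As $B(w_i)\notin\Z$, the point $w_i$ is not critical for $B$. Hence $\deg_af=\deg_aG=m(a)$. In particular, $f(a)\in V$ if $a$ is critical.

Now let $c\notin A$ be a critical point of $f$. If $c$ is critical for $G$, then $B(G(c))\in2\Z$. If $G(c)$ is critical for $B$, then $B(G(c))\in\Z$. Otherwise $B(G(c))$ is critical for $W$. In each case $f(c)\in V_0$, by Lemma \ref{outer}(1). Thus $\CV(f)=V$.

Finally, suppose $f$ has a limit in $Y$ along a curve leaving every compact set. By Lemma \ref{outer}(3), $B\circ G$ is bounded on a tail of this curve. This contradicts property (U).
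\end{proof}

\section{Moving the critical values of a model function}\label{sec:model}

We turn to Theorem \ref{growth}. Write $A=\{a_1,\dots,a_n\}$, where we may assume $n\geq1$. The notation $\simeq$ means equality up to a bounded positive factor. The bounds may depend on $A$ and on the model fixed below, but not on the indices of critical points or on the parameters $t$ and $\alpha$.

If $Y=\C$, let $E(z)=\cos\sqrt z$, with critical points $\pi^2,(2\pi)^2,\dots$. If $Y=\Chat$, define $E$ by $E(\cosh\zeta)=\wp(\zeta)$, where $\wp$ now has periods $2\pi$ and $2\pi i$. Functions of this kind go back to Bank and Kaufman \cite{BK}. The critical points in this case are
\[ \cosh\pi,\ -\cosh\pi,\ \cosh2\pi,\ -\cosh2\pi,\ \dots . \]
In both cases $E:\C\to Y$ is onto, its critical points are simple, it has finitely many critical values, and it has no asymptotic values.

Let $F_0$ be $E$ precomposed with a translation and postcomposed with an automorphism of $Y$, chosen so that $\CV(F_0)$ and $F_0(A)$ are disjoint subsets of the unit disc $\D$. Let $c_1,c_2,\dots$ be its critical points, in the order above, and put $v_k=F_0(c_k)$. Fix $\rho>0$ such that the discs $D(v,2\rho)$, $v\in\CV(F_0)$, are pairwise disjoint and lie in $\D\setminus F_0(A)$. Let $U_k$ be the component of $F_0^{-1}(D(v_k,\rho))$ containing $c_k$. The $U_k$ are disjoint Jordan domains, each mapped with degree two.

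If $F:U\to D(v,\rho)$ is a proper holomorphic map of degree two on a Jordan domain, with critical point $c$ and $|F(c)-v|\leq\rho/2$, then
\begin{equation}\label{koebe}
|F''(c)|\simeq\dist(c,\partial U)^{-2}.
\end{equation}
Indeed, follow $F$ by a M\"obius map onto $\D$ sending $F(c)$ to $0$. A square root of the result is a Riemann map of $U$, and Koebe's theorem applies.

By direct computation, $|F_0''(c_k)|^{-1/2}$ and $|c_{k+1}-c_k|$ are both $\simeq k$ if $Y=\C$, and both $\simeq e^{\pi k/2}$ if $Y=\Chat$. Therefore
\begin{equation}\label{chain}
\dist(c_k,\partial U_k)\simeq|c_{k+1}-c_k|\simeq\dist(c_{k+1},\partial U_{k+1}).
\end{equation}
The Riemann map $\sqrt{F_0-v_k}$ of $U_k$ extends conformally onto $D(0,\sqrt{2\rho})$. So we also have $\diam U_k\simeq\dist(c_k,\partial U_k)$, by the distortion theorem.

Fix a smooth $\beta:\C\to[0,1]$ that equals $1$ near $0$ and is supported in $D(0,\rho/2)$. Fix $\eta\in(0,\rho/2)$ with $\eta\|\nabla\beta\|_\infty\leq1/2$. For $|s|<\eta$, the map $w\mapsto w+s\beta(w)$ is a $3$-quasiconformal diffeomorphism. Given $t=(t_k)\in D(0,\eta)^{\N}$, we define a $3$-quasiregular map by
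\[ g_t=F_0+t_k\,\beta(F_0-v_k)\ \text{ on }U_k,\qquad g_t=F_0\ \text{ elsewhere}. \]
The open set $\Omega=\C\setminus\overline{\bigcup U_k}$ contains $A$. Fix distinct points $p_1,p_2\in\Omega\setminus A$. Let $\phi_t:\C\to\C$ be the quasiconformal map that fixes $p_1$ and $p_2$ and has the same Beltrami coefficient as $g_t$. It is conformal in $\Omega$, and
\[ F_t=g_t\circ\phi_t^{-1}:\C\to Y \]
is holomorphic and onto. Its critical points are $\hat c_k=\phi_t(c_k)$, with critical values $v_k+t_k$. By the Ahlfors--Bers theorem \cite[Chapter V]{Ahl}, $\phi_t(z)$ is holomorphic in any finite set of the variables $t_k$. It is also continuous under coordinatewise convergence of $t$, since the Beltrami coefficients then converge almost everywhere and are bounded by $1/2$.

\begin{lem}\label{modelgrowth}
The function $F_t$ has no asymptotic values. If $Y=\C$, then $\log M(r,F_t)=O(r^{1/2})$. If $Y=\Chat$, then $T(r,F_t)=O(\log^2r)$.
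\end{lem}

\begin{proof}
Suppose $g_t$ has a limit in $Y$ along a curve tending to $\infty$. Each time the curve visits a set $\{z\in U_k:|F_0-v_k|\leq\rho/2\}$, it later reaches $\partial U_k$. In between, $g_t$ stays in $\D$ and moves by at least $\rho/2$. So a tail of the curve avoids these sets. On that tail $g_t=F_0$, which is impossible.

If $Y=\C$, then $\diam U_k/|c_k|=O(1/k)$ for large $k$. The dilatation of $\phi_t$ is thus supported on a set of finite logarithmic area near $\infty$. By the Teichm\"uller--Wittich--Belinskii theorem \cite[Section V.6]{LV}, $\phi_t(z)/z$ has a finite non-zero limit at $\infty$. Since $|g_t-F_0|\leq1$, the estimate follows.

If $Y=\Chat$, then $D(0,r)$ is covered by the images under $\cosh$ of $O(\log r)$ period squares. So $F_0$ takes each value $O(\log r)$ times in $D(0,r)$, uniformly in the value. Points of $\partial\D$ have the same preimages under $g_t$ and $F_0$. Also $|\phi_t^{-1}(z)|=O(|z|^3)$ at $\infty$, by the H\"older continuity of quasiconformal maps. Hence $n(r,e^{i\theta},F_t)=O(\log r)$ uniformly in $\theta$, and Cartan's identity gives $T(r,F_t)=O(\log^2r)$.
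\end{proof}

For an $n$-tuple $\alpha$ of distinct points of $\Omega\setminus\{p_1,p_2\}$, put
\[ \Phi(t,\alpha)=\bigl(\phi_t(\alpha_1),\dots,\phi_t(\alpha_n)\bigr). \]

\begin{lem}\label{kernel}
Any $n$ of the vectors $\partial\Phi/\partial t_l$ are linearly independent. Moreover, there is $C\geq1$, independent of $k$, $t$ and $\alpha$, such that the coefficients in the relation
\begin{equation}\label{relation}
\sum_{l=k}^{k+n}\xi_l\,\frac{\partial\Phi}{\partial t_l}=0,\qquad \xi_k=1,
\end{equation}
satisfy $|\xi_l|\leq C$.
\end{lem}

\begin{proof}
Put $z_i=\phi_t(\alpha_i)$ and $\Pi(z)=(z-p_1)(z-p_2)$. Let $t'$ be obtained from $t$ by adding $s$ to $t_l$. Then $g_{t'}\circ\phi_t^{-1}=F_t+s\hat\beta$, where $\hat\beta$ has compact support in $\phi_t(U_l)$ and equals $1$ near $\hat c_l$. On $\phi_t(U_l)$ it is a smooth function of $F_t$, and so it is smooth. The Beltrami coefficient of $\phi_{t'}\circ\phi_t^{-1}$ is therefore $s\,\bar\partial\hat\beta/F_t'+O(|s|^2)$. The variational formula \cite[Chapter V]{Ahl} gives
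\[ \frac{\partial\Phi_i}{\partial t_l}=-\frac1\pi\iint\bar\partial\hat\beta(\zeta)\,\frac{\Pi(z_i)}{F_t'(\zeta)\,\Pi(\zeta)\,(\zeta-z_i)}\,dx\,dy,\qquad \zeta=x+iy . \]
The fraction in the integrand is holomorphic in $\phi_t(U_l)$, apart from a simple pole at $\hat c_l$. By the Cauchy--Pompeiu formula, the right side equals its residue:
\begin{equation}\label{cauchy}
\frac{\partial\Phi_i}{\partial t_l}=\frac{\Pi(z_i)}{F_t''(\hat c_l)\,\Pi(\hat c_l)}\cdot\frac1{\hat c_l-z_i}.
\end{equation}
Up to non-zero row and column factors this is a Cauchy matrix, which proves the first claim.

Let $J=\{k,\dots,k+n\}$. Expand $\prod_i(z-z_i)/\prod_{l\in J}(z-\hat c_l)$ in partial fractions and evaluate at $z=z_i$. Comparing with \eqref{cauchy}, we find that $\xi_l=\Xi_l/\Xi_k$, where
\[ \Xi_l=F_t''(\hat c_l)\,\Pi(\hat c_l)\,\frac{\prod_{i=1}^n(\hat c_l-z_i)}{\prod_{j\in J\setminus\{l\}}(\hat c_l-\hat c_j)} . \]
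We estimate each factor. Put $d_l=\dist(\hat c_l,\partial\phi_t(U_l))$. The maps $\phi_t$ are $3$-quasiconformal, hence uniformly quasisymmetric, so \eqref{chain} gives $d_l\simeq|\hat c_{l+1}-\hat c_l|\simeq d_{l+1}$. Also $|\hat c_l-\hat c_j|\geq d_l$ for $j\neq l$. Together with \eqref{koebe}, this shows that for distinct $j,l\in J$,
\[ d_l\simeq d_k,\qquad|\hat c_l-\hat c_j|\simeq d_k,\qquad|F_t''(\hat c_l)|\simeq d_k^{-2}. \]
If $z$ is one of the points $z_i$, $p_1$, $p_2$, then $|z-\hat c_l|\geq d_l$ for every $l$. The triangle inequality then gives $|z-\hat c_l|\simeq|z-\hat c_k|$ for $l\in J$. Hence $|\Xi_l|\simeq|\Xi_k|$.
\end{proof}

\section{Existence of a function of minimal growth}\label{sec:rounding}

We call a set $\Lambda\subset\C$ \emph{$\delta$-dense} if it meets every open disc of radius $\delta$ contained in $\D$.

\begin{lem}\label{rounding}
For all small $\delta>0$ the following holds. If $\Lambda$ is $\delta$-dense and $|\alpha_i-a_i|<\delta$ for $1\leq i\leq n$, then there is $t\in D(0,\eta)^{\N}$ with $\CV(F_t)\subset\Lambda$ and $\phi_t(\alpha_i)=a_i$ for all $i$.
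\end{lem}

\begin{proof}
Write $a=(a_1,\dots,a_n)$, so that $\Phi(0,a)=a$. The map $\Phi$ is holomorphic in $(t_1,\dots,t_n,\alpha)$. By Lemma \ref{kernel} and the implicit function theorem, for small $\delta$ there is $t^0$, with all coordinates of modulus at most $\eta/2$, such that $\Phi(t^0,\alpha)=a$. We also require $(n+1)C\delta\leq\eta/4$.

We construct $t^1,t^2,\dots$ such that
\[ \Phi(t^k,\alpha)=a,\qquad v_k+t^k_k\in\Lambda, \]
and $t^k$ differs from $t^{k-1}$ only in the coordinates $k,\dots,k+n$, by at most $C\delta$ in each. Any one coordinate is changed in at most $n+1$ steps, so all coordinates keep modulus at most $3\eta/4$.

Given $t^{k-1}$, choose $\lambda$ with $|\lambda|<\delta$ and $v_k+t^{k-1}_k+\lambda\in\Lambda$. Keeping the other coordinates fixed, solve
\[ \frac{dt_l}{ds}=\lambda\,\xi_l(t)\qquad(k\leq l\leq k+n),\qquad t(0)=t^{k-1}, \]
with $\xi_l$ as in \eqref{relation}. The right side is holomorphic by Cramer's rule, and is bounded by $C\delta$. So for $0\leq s\leq1$ the solution stays in $\{|t_l|\leq3\eta/4\}$, and it exists on this whole interval. By \eqref{relation}, $\Phi$ is constant along it. Since $\xi_k=1$, the point $t^k=t(1)$ has the required properties.

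The $k$th coordinate does not change after step $k$. Hence $t^k$ converges coordinatewise to some $t$ with $v_k+t_k\in\Lambda$ for all $k$, and $\Phi(t,\alpha)=a$ by continuity.
\end{proof}

To obtain the set $V$ and the local degrees we use the following result of DeMarco, Koch and McMullen \cite[Section 5]{DKM}.

\begin{thm}\label{passport}
Let $V\subset Y$ be finite, with $|V|\geq2$ if $Y=\C$ and $|V|\geq3$ if $Y=\Chat$. Suppose a finite list of positive integers is given for each $v\in V$. Then there is a polynomial, respectively a rational map, $R:Y\to Y$ with $\CV(R)=V$ such that each fibre $R^{-1}(v)$ contains distinct points with the listed local degrees.
\end{thm}

\begin{proof}[Proof of Theorem \ref{growth}]
Apply Theorem \ref{passport}, where the list at $v$ consists of the numbers $m(a_i)$ with $h(a_i)=v$, and one extra entry $1$. Let $V_1=\{-1,1,\infty\}\cap Y$. Precomposing $R$ with an automorphism of $Y$, we may assume that the points of $V_1$ are among those given by the extra entries. Then $R(V_1)\subset V$, and for each $i$ there is $x_i\in\C\setminus\{\pm1\}$ with
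\[ R(x_i)=h(a_i),\qquad\deg_{x_i}R=m(a_i). \]
(If $h(a_i)\notin V$, then $m(a_i)=1$ and any preimage will do.) Put $x_0=1$.

Take $\delta$ as in Lemma \ref{rounding}, so small that $F_0$ is univalent on each disc $D(a_i,\delta)\subset\Omega$. Choose $\delta'\in(0,\delta)$ such that each $F_0(D(a_i,\delta))\cap\D$ contains a disc of radius $\delta'$.

Let $\mathcal T_N$ be the Chebyshev polynomial, $\mathcal T_N(\cos\theta)=\cos N\theta$, and put $Q(z)=\mathcal T_N(z^d)$ with $N$ even. The finite critical values of $Q$ lie in $\{\pm1\}$. Fix $d$ so large that the star $\{z:z^d\in[-1,1]\}$ is $(\delta'/2)$-dense. For $x=\cos\theta\in\C$, the fibre $\mathcal T_N^{-1}(x)$ consists of the points $\cos((\theta+2\pi j)/N)$, $j\in\Z$, and it converges to $[-1,1]$ in the Hausdorff metric as $N\to\infty$. So we can fix $N$ such that $Q^{-1}(x_i)$ is $\delta'$-dense for $0\leq i\leq n$.

Choose $\alpha_i\in D(a_i,\delta)$ with $Q(F_0(\alpha_i))=x_i$ for $1\leq i\leq n$. Let $t$ be given by Lemma \ref{rounding} with $\Lambda=Q^{-1}(1)$, and put
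\[ f=R\circ Q\circ F_t . \]
Near $a_i$ we have $F_t=F_0\circ\phi_t^{-1}$, which is locally univalent and sends $a_i$ to $F_0(\alpha_i)$. This point is not critical for $Q$, because $x_i\neq\pm1$. Hence $f(a_i)=h(a_i)$ and $\deg_{a_i}f=m(a_i)$.

The map $Q\circ F_t:\C\to Y$ is onto and has its critical values in $V_1$. Therefore
\[ V=\CV(R)\subset\CV(f)\subset\CV(R)\cup R(V_1)=V . \]
Each $\hat c_k$ is a critical point of $f$, so there are infinitely many. Finally, $R\circ Q$ is a non-constant polynomial if $Y=\C$, and a non-constant rational map if $Y=\Chat$. By Lemma \ref{modelgrowth}, $f$ has no asymptotic values and satisfies the required growth estimate. This proves Theorem \ref{growth}, and completes the proof of Theorem \ref{main}.
\end{proof}

\end{document}
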